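# Almost empty rectangles and higher total degrees in the Bruhat order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g(n,s)$ be the largest number of transpositions that change the length of a single permutation in $S_n$ by at most $2s+1$. The maximum degree of the Hasse diagram of the Bruhat order is $g(n,0)=\lfloor n^2/4\rfloor+n-2$, by Alon–Füredi–Katchalski and Adin–Roichman. For $s\ge1$, Keevash, Loh and Sudakov gave asymptotic bounds. We determine $g(n,s)$ exactly for every $s$ and all $n\ge K(s+1)^3$, where $K$ is an absolute constant. We also show that $g(n,s)-n^2/4\sim\frac{23}{12}sn$ whenever $s\to\infty$ and $n/s\to\infty$.

## 1. Introduction

All point sets in this paper are finite and planar, with no two points on a common horizontal or vertical line. Write $\operatorname{rect}(x,y)$ for the open axis-parallel rectangle with opposite corners $x$ and $y$. Fix an integer $s\ge0$. Let $\Gamma(P)$ be the graph on a point set $P$ in which $x,y$ are adjacent if
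$$|P\cap\operatorname{rect}(x,y)|\le s.$$
Let $e(P)$ be its number of edges, and let $g(n,s)=\max_{|P|=n}e(P)$.

Suppose that $P=\{(i,\pi(i))\}$ with $\pi\in S_n$. Transposing two entries whose rectangle contains $k$ points changes the length $\ell(\pi)$ by $\pm(2k+1)$. Hence
$$g(n,s)=\max_{\pi\in S_n}\#\{\text{transpositions } t:\ |\ell(t\pi)-\ell(\pi)|\le 2s+1\}.$$
For $s=0$ this is the maximum total degree in the Hasse diagram of the strong Bruhat order. In general it is the total-degree version of the $(s+1)$-th down degree of [2, §5].

### Previous results

The main theorem of Adin and Roichman [2, Theorem 3.1] is
$$g(n,0)=\lfloor n^2/4\rfloor+n-2\qquad(n\ge2).$$
In geometric form it was proved earlier by Alon, Füredi and Katchalski [1]; see also Felsner [3]. Seeman [5] and Siconolfi [6] found the analogues of this $s=0$ result for the Coxeter groups of type $B$, and of types $B$ and $D$, respectively.

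For $s\ge1$, Keevash, Loh and Sudakov [4] determined the maximum *down* degree exactly. For the total degree they obtained asymptotically tight bounds, so that $g(n,s)\sim n^2/4$ for fixed $s$. To my knowledge, the exact value for large $n$ was not known for any $s\ge1$.

### New results

For $0\le p\le s$ put $L_p=s+p+1$ and
$$H_p(r)=\sum_{i=0}^{r-1}\min\{p,\ i\bmod L_p\},\qquad
F_p(N)=\begin{cases}\binom N2,&N\le L_p,\\[2pt] \binom{L_p}2+L_p(N-L_p)+H_p(N-L_p),&N\ge L_p.\end{cases}$$
Also put
$$c_s=\frac{9s}4+1-\frac{s(s+1)(3s+2)}{4\lfloor(3s+2)^2/4\rfloor}.$$
Thus $c_0=1$, $c_1=\frac{17}6$, $c_2=\frac{19}4$, and $c_s=\frac{23}{12}s+O(1)$. All implied constants in this paper are absolute; in particular, they do not depend on $s$.

**Theorem 1.** *There is an absolute constant $K$ such that, for all $s\ge0$ and $n\ge K(s+1)^3$,*
$$g(n,s)=\max_{a+b=n}\Big\{ab+F_{\lfloor s/2\rfloor}(a)+F_{\lceil s/2\rceil}(b)\Big\}=\frac{n^2}4+c_sn+O\big((s+1)^2\big).$$
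*Moreover, for all $n>s\ge 0$,*
$$g(n,s)=\frac{n^2}4+c_sn+O\big((s+1)^{3/2}n^{1/2}\big).$$

For $s=0$ the formula is $\lfloor n^2/4\rfloor+n-2$. In the first two new cases it gives, for large $n$,
$$g(n,1)=\Big\lfloor\frac{n^2}4\Big\rfloor+3n-\Big\lfloor\frac n6\Big\rfloor-11,\qquad
g(n,2)=\Big\lfloor\frac{n^2}4\Big\rfloor+5n-\Big\lceil\frac n8\Big\rceil-\Big\lceil\frac{n-1}8\Big\rceil-26 .$$
The maximum in Theorem 1 is a lower bound on $g(n,s)$ for every $n$. For $s\ge1$, we do not settle whether equality holds when $n<K(s+1)^3$.

The main ingredient is a second exact result, valid for all values of the parameters.

**Theorem 2.** *Let $0\le p\le s$. Among $N$-point sets $A$ in which every point has at most $p$ points above and to the right of it, the maximum of $e(A)$ is $F_p(N)$.*

Section 2 gives the constructions and Section 3 proves Theorem 2. Sections 4–6 reduce Theorem 1 to Theorem 2. The idea of examining the neighbourhood of the leftmost point is taken from [2]. The passage to large minimum degree is standard in the stability method for Turán problems.

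## 2. Preliminaries and the construction

Put $\sigma=s+1$. Write $x\prec y$ if $y$ is above and to the right of $x$. For sets, $A\prec B$ means that $a\prec b$ for all $a\in A$ and $b\in B$. A pair or edge is *rising* if its ends are comparable, and *falling* otherwise. Let
$$u_Q(x)=\#\{y\in Q:y\succ x\},\qquad d_Q(x)=\#\{y\in Q:y\prec x\},$$
and let $u(Q)$ and $d(Q)$ be their maxima over $x\in Q$. Call $Q$ *thin* if $u(Q)\le s$ or $d(Q)\le s$. For any point $x$, the set of its neighbours $y\prec x$ has $u\le s$, and the set of its neighbours $y\succ x$ has $d\le s$.

*Rotation* always means rotation by $180^\circ$. It reverses $\prec$ and interchanges $u$ and $d$. Reflection in a horizontal line interchanges rising and falling pairs. Both operations preserve adjacency. Deleting points never destroys an edge between the remaining points.

**Lemma 3.** *Let $Q\subseteq P$, with $u(Q)\le k$ or $d(Q)\le k$. In $\Gamma(P)$, every point has at most $2(k+\sigma)$ falling edges to $Q$. In particular, $e(Q)=O(\sigma|Q|)$ for thin $Q$.*

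*Proof.* By rotation, assume $u(Q)\le k$. Among the neighbours of $x$ in $Q$ that lie below and to the right of $x$, let $z$ be the lowest. Each of the others lies in $\operatorname{rect}(x,z)$ or is $\succ z$. So there are at most $1+s+k$ such neighbours. Interchanging the coordinates gives the same bound above and to the left of $x$. For the last assertion, take $P=Q$ and note that a thin set has at most $s|Q|$ rising pairs. ∎

### Numerical facts

We have $H_p(L_p)=p(s+1)+\binom p2=\binom{L_p}2-\binom{s+1}2$. Define
$$h_p=\frac{H_p(L_p)}{L_p}=\frac{s+p}2-\frac{s(s+1)}{2L_p},\qquad f_p=L_p+h_p.$$
The summands of $H_p$ are periodic, and are nondecreasing within each period. Therefore
$$H_p(r)\le h_pr,\qquad f_pN-O(\sigma^2)\le F_p(N)\le f_pN.\tag{1}$$
For $1\le p\le s$, the formula for $h_p$ gives
$$h_p-h_{p-1}\ge\tfrac12,\qquad f_p-f_{p-1}\ge\tfrac32.\tag{2}$$
If $p+q=s$, then $L_p+L_q=3s+2$ and
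$$f_p+f_q=\frac{9s}2+2-\frac{s(s+1)(3s+2)}{2L_pL_q}\le 2c_s.\tag{3}$$
Equality holds when $|p-q|\le1$. Otherwise $s\ge2$ and $L_pL_q$ is at least $1$ below its maximum, so the gap in (3) is $\Omega(1/\sigma)$.

Define
$$G(n)=\max\{ab+F_p(a)+F_q(b):\ a+b=n,\ p+q=s\},$$
where $a,b,p,q$ are nonnegative integers. Fix $p,q$ and write $a=n/2+t$. By (1), the expression being maximized is
$$\frac{n^2}4+\frac{f_p+f_q}2\,n-t^2+(f_p-f_q)t+O(\sigma^2).$$
Its maximum over $a$ is therefore $n^2/4+(f_p+f_q)n/2+O(\sigma^2)$. Hence
$$G(n)=n^2/4+c_sn+O(\sigma^2).\tag{4}$$
By the gap in (3), if $n\ge K\sigma^3$ with $K$ large, then the maximum defining $G(n)$ has $|p-q|\le1$. In this range $G(n)$ is the maximum in Theorem 1.

### The construction

A *block* is a set of $L_p$ points whose heights, read from left to right, have the pattern
$$s+1,\ s,\ \dots,\ 1,\quad s+2,\ s+3,\ \dots,\ s+p+1.$$
Place many blocks in a row, each entirely below and to the right of the previous one. Let $A_p(N)$ consist of the $N$ rightmost points. Then $u(A_p(N))\le p$.

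Let $y\in A_p(N)$ have $i$ points to its right, and put $j=i\bmod L_p$. Any two points in a block are adjacent, so $y$ has $j$ neighbours to its right in its own block. Exactly $v=\max\{0,j-p\}\le s$ of these are below $y$.

Suppose that $i\ge L_p$, and let $z$ lie in the next block. Then $\operatorname{rect}(y,z)$ contains $v+v'$ points, where $v'$ counts the points of that block above and to the left of $z$. On the first $s+1$ points of the block, $v'$ takes the values $0,1,\dots,s$. On the last $p$ points it is $0$. So $y$ has $L_p-v$ neighbours in the next block.

Thus $y$ has at least $j+L_p-v=L_p+\min\{p,j\}$ neighbours to its right if $i\ge L_p$, and it has $i$ such neighbours if $i<L_p$. Summing over $i$ gives
$$e(A_p(N))\ge F_p(N).\tag{5}$$

For $p+q=s$, place a rotated copy of $A_q(b)$ entirely above and to the right of $A_p(a)$. A rectangle with one corner in each part contains at most $p+q=s$ points. Hence
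$$g(n,s)\ge G(n)\quad\text{for all }n.\tag{6}$$

## 3. Proof of Theorem 2

Fix $0\le p\le s$ and write $L=L_p$. Number the points of a set $A$ from left to right by $\operatorname{pos}(y)=1,2,\dots$.

Call a rising pair $y\prec t$ *early* if at most $s$ points of $A$ are simultaneously right of $y$, left of $t$, and below $y$. Let $\varepsilon(y)$ be the number of early pairs with lower end $y$. An early pair stays early when other points are deleted.

**Lemma 4.** *If $u(A)\le p$, then each $y\in A$ has at most $L+\varepsilon(y)$ neighbours to its right.*

*Proof.* If all these neighbours are above $y$, there are at most $p$ of them. Otherwise let $z$ be the lowest one.

No point horizontally between $y$ and $z$ is below $z$. Indeed, the leftmost such point $z'$ would satisfy $A\cap\operatorname{rect}(y,z')\subseteq\operatorname{rect}(y,z)$, and would be a lower neighbour. So at most $s$ points horizontally between $y$ and $z$ are below $y$. Each of the other points horizontally between them therefore forms an early pair with $y$.

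Every neighbour of $y$ to the right of $z$ is $\succ z$, so there are at most $p$ of these. Including $z$, the total is at most $s+\varepsilon(y)+p+1$. ∎

**Lemma 5.** *Let $u(A)\le p$ and let $r\ge0$ be an integer. Put $w(y)=\min\{r-\operatorname{pos}(y),\varepsilon(y)\}$ if $\operatorname{pos}(y)<r$, and $w(y)=0$ otherwise. Then*
$$\sum_{y\in A}w(y)\le H_p(r).$$

*Proof.* We use induction on $r$. If $r\le L$, the sum is at most $\sum_{i=0}^{r-1}\min\{i,p\}=H_p(r)$.

Let $r>L$. By appending a falling sequence below and to the right of $A$, we may assume $|A|\ge L$. Let $T$ consist of the $p$ highest points, let $Z$ consist of the $s+1$ leftmost points outside $T$, and put $A'=A\setminus(T\cup Z)$. All points of $Z$ have position at most $L<r$.

For $t\in T$, let $J(t)$ be the set of points $y\notin T$ to the left of $t$ such that $\operatorname{pos}(y)<r$ and
$$(y,t)\text{ is early}\quad\text{or}\quad\operatorname{pos}(y)\ge r-p.$$
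Let $\kappa(t)$ count the points $t'\in T$ to the left of $t$ for which $(t',t)$ is not an early pair; falling pairs are included in this count. We claim that
$$|J(t)|\le s+1+\kappa(t).\tag{7}$$

To prove (7), assume $|J(t)|\ge s+1$, and let $y$ be the leftmost point of $J(t)$. Since $|J(t)|>p$, we have $\operatorname{pos}(y)<r-p$, so $(y,t)$ is early. Hence at most $s$ points of $J(t)$ are below $y$. Suppose that $k$ points of $T$ lie to the left of $y$. The other $p-k$ points of $T$ are $\succ y$, and $u_A(y)\le p$, so at most $k$ points of $J(t)$ are above $y$. Thus $|J(t)|\le s+1+k$. If $t'\in T$ is to the left of $y$, then all of $J(t)$ is right of $t'$, left of $t$, and below $t'$, so $(t',t)$ is not early. Therefore $k\le\kappa(t)$, proving (7).

We now bound the weights on $T$, $Z$ and $A'$ in turn.

*Points of $T$.* An early pair with lower end in $T$ lies inside $T$. Thus
$$\sum_{y\in T}w(y)\le\binom p2-\sum_{t\in T}\kappa(t).\tag{8}$$

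*Points of $Z$.* Let $\zeta(t)$ count the points of $Z\setminus J(t)$ to the left of $t$. Each of them forms a rising pair with $t$ that is not early. Since $u(A)\le p$,
$$\sum_{y\in Z}w(y)\le p(s+1)-\sum_{t\in T}\zeta(t).\tag{9}$$

*Points of $A'$.* Use primes for quantities computed in $A'$ with $r'=r-L$. We claim that for $y\in A'$,
$$w(y)\le w'(y)+\#\{t\in T:y\in J(t)\}.\tag{10}$$
Suppose that $j$ points of $T$ lie to the right of $y$. All of $Z$ lies to its left, so
$$r'-\operatorname{pos}'(y)=r-\operatorname{pos}(y)-j.$$
There are three cases.

- If $\operatorname{pos}(y)\ge r$, then $w(y)=0$.
- If $r-p\le\operatorname{pos}(y)<r$, the last term of (10) equals $j$. Both entries of the minimum defining $w(y)$ drop by at most $j$ on passing to $A'$.
- If $\operatorname{pos}(y)<r-p$, then $\varepsilon'(y)\le p-j<r'-\operatorname{pos}'(y)$, so $w'(y)=\varepsilon'(y)$. Every early pair $(y,t)$ of $A$ is either early in $A'$ or counted by the last term of (10).

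This proves (10).

Finally, $|J(t)\cap A'|-\zeta(t)\le\kappa(t)$ for every $t\in T$. This is trivial if $J(t)\cap A'$ is empty. Otherwise all of $Z$ is to the left of $t$, so the left side equals $|J(t)|-(s+1)$, and (7) applies. Adding (8), (9) and all instances of (10), and using induction, we obtain
$$\sum_{y\in A}w(y)\le H_p(r-L)+p(s+1)+\binom p2=H_p(r).\qquad∎$$

*Proof of Theorem 2.* The lower bound is (5). The upper bound is trivial for $N\le L$. Otherwise put $r=N-L$. The last $L$ points span at most $\binom L2$ edges. By Lemma 4, a point $y$ with $\operatorname{pos}(y)\le r$ has at most
$$\min\{N-\operatorname{pos}(y),\ L+\varepsilon(y)\}=L+w(y)$$
neighbours to its right. Lemma 5 now gives $e(A)\le\binom L2+Lr+H_p(r)=F_p(N)$. ∎

### Consequences

Placing one extremal set below and to the right of another shows that
$$F_p(a)+F_p(a')\le F_p(a+a').\tag{11}$$

Lemma 5 with $r=|A|+p$, together with (1), shows that
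$$u(A)\le p\ \Longrightarrow\ A\text{ has at most }h_p|A|+\sigma^2\text{ early pairs}.\tag{12}$$
In such a set, every point lies in $O(\sigma)$ early pairs. It is the lower end of at most $p$ of them. Also, if $y$ is the leftmost point for which $(y,t)$ is early, then at most $s+p$ points lie horizontally between $y$ and $t$.

Next suppose that $u(A)\le k$, and let $Y=\{y\in A:u_A(y)>p\}$. A rising edge that meets $Y$ has its lower end in $Y$, so there are at most $k|Y|$ such edges. Using Lemma 3 for the falling edges, we get
$$e(A)\le e(A\setminus Y)+(3k+2\sigma)|Y|\le F_p(|A|)+(3k+2\sigma)|Y|.\tag{13}$$

Call a set $C$ *$(p,\theta)$-rich* if at least $\theta$ of its points have $u_C\ge p$, and at least $\theta$ of its points have $d_C\ge p$. This property is invariant under rotation.

**Lemma 6.** *Let $u(S)\le s$, $0\le p\le s$ and $\theta\ge\sigma$. Let $C\subseteq S$ with $|S\setminus C|\le2s$, and suppose that fewer than $\theta$ points of $C$ have $u_S>p$. Then*
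$$e(S)\le f_p|S|+O(\sigma\theta).$$
*If $C$ is not $(p,\theta)$-rich, the same holds with $f_p-\frac12$ in place of $f_p$.*

*Proof.* Delete the $O(\theta)$ points with $u_S>p$, obtaining $S_0$. By (13), $e(S)\le e(S_0)+O(\sigma\theta)$. Theorem 2 and (1) give the first assertion.

Suppose that $C$ is not rich. If $p=0$, then $|C|<\theta$, so $|S|=O(\theta)$ and we are done. Let $p\ge1$. Deleting $O(\theta)$ further points gives a set $S_1\subseteq S_0$ with $u(S_1)\le p-1$ or $d(S_1)\le p-1$.

In either case $S_1$ has at most $h_{p-1}|S|+\sigma^2$ early pairs. In the first case this is (12). In the second case, the rotated copy of $S_1$ has $u\le p-1$ and $d\le s$. Because $d\le s$, all its rising pairs are early. So (12), applied to the rotated copy, bounds the number of all rising pairs of $S_1$.

It follows that $S_0$ has at most $h_{p-1}|S|+O(\sigma\theta)$ early pairs. By Lemma 4 and (2),
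$$e(S_0)\le(L_p+h_{p-1})|S|+O(\sigma\theta)\le(f_p-\tfrac12)|S|+O(\sigma\theta).\qquad∎$$

## 4. Two structural lemmas

The first lemma is a sufficient condition for the exact upper bound.

**Lemma 7.** *Let $p+q=s$. Suppose that $P$ contains a $(p,\theta)$-rich set $C$ and a $(q,\theta)$-rich set $D$. Suppose also that $P$ is partitioned into possibly empty sets $A^-,A^+,B^-,B^+$ with*
$$A^-\prec D\prec A^+,\qquad B^-\prec C\prec B^+,\qquad u(A^-),\,d(A^+),\,u(B^-),\,d(B^+)\le k.$$
*If $\theta\ge6k+4\sigma$, then $e(P)\le G(|P|)$.*

*Proof.* Call $A^-\cup A^+$ and $B^-\cup B^+$ the two *sides*, and let their sizes be $a$ and $b$. The set $C$ is disjoint from the second side, so it lies in the first. Likewise $D$ lies in the second. Since $|C|,|D|>s$, there are no edges between $A^-$ and $A^+$, or between $B^-$ and $B^+$.

Call a point *exceptional* if it lies in $A^-$ and has $u_{A^-}>p$, in $A^+$ and has $d_{A^+}>p$, in $B^-$ and has $u_{B^-}>q$, or in $B^+$ and has $d_{B^+}>q$.

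Let $y\in A^-$ be exceptional, and let $z\in D$ have $d_D(z)\ge q$. Then $\operatorname{rect}(y,z)$ contains more than $p$ points of $A^-$ and at least $q$ points of $D$, so $y$ and $z$ are not adjacent. The other three cases are symmetric. Thus every exceptional point has at least $\theta$ non-neighbours on the other side.

Let $x$ be the number of exceptional points. Apply (13) to each of the four parts, rotating where necessary, and then use (11). This gives
$$e(P)\le ab-\tfrac12\theta x+F_p(a)+F_q(b)+(3k+2\sigma)x\le G(|P|).\qquad∎$$

In what follows, $K_0$ is a sufficiently large absolute constant. The implied constants in the rest of this section and in Section 5 do not depend on it.

**Lemma 8.** *Suppose that $|P|=n\ge K_0\sigma$ and that $\Gamma(P)$ has minimum degree at least $n/2$. After possibly reflecting $P$, there is a partition $P=R^-\cup M\cup R^+\cup X$, with some parts possibly empty, such that $M$ is thin and*
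$$R^-\prec M\prec R^+,\qquad u(R^-)\le s,\qquad d(R^+)\le s,\qquad |M|=\tfrac n2+O(\sigma),\qquad |X|=O(\sigma).$$

*Proof.* Let $U$ and $V$ be the sets of neighbours of the leftmost point that lie above it and below it, respectively. Then $|U\cup V|\ge n/2$. After reflecting in a horizontal line, we may assume $|U|\ge n/4$.

We have $d(U)\le s$, and the mirror image of $V$ is thin. By Lemma 3, every point has $O(\sigma)$ falling edges to $U$ and $O(\sigma)$ rising edges to $V$. Also, each of $U$ and $V$ spans $O(\sigma n)$ edges. Hence $U\cup V$ spans $O(\sigma n)$ edges, and $O(\sigma n)$ falling edges meet $U$.

By averaging, some $y\in U$ has $O(\sigma)$ neighbours in $U\cup V$ and $O(\sigma)$ falling edges. Its degree is at least $n/2$, while $|P\setminus(U\cup V)|\le n/2$. So $|U\cup V|=n/2+O(\sigma)$, and all but $O(\sigma)$ points outside $U\cup V$ are joined to $y$ by rising edges.

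Thus $P\setminus V$ is a union of three thin sets and $O(\sigma)$ further points. By Lemma 3, every point has $O(\sigma)$ falling edges to $P\setminus V$. Together with the earlier bounds, this shows that only $O(\sigma n)$ edges meet $V$. The minimum degree condition now gives $|V|=O(\sigma)$. Consequently $|U|=n/2+O(\sigma)$, and every point of $P$ has $O(\sigma)$ falling edges.

Let $y_1$ be the highest point of $U$ and $y_2$ the rightmost. They are distinct, because $d(U)\le s<|U|-1$. So they form a falling pair. Put $M=U\cap\operatorname{rect}(y_1,y_2)$. Every point of $U\setminus M$ is $\preceq y_1$ or $\preceq y_2$, so $|U\setminus M|\le2s+2$.

Each $y_i$ is comparable with at most $s$ other points of $U$. By the degree condition, it is therefore joined by rising edges to all but $O(\sigma)$ points outside $U$. A point comparable with both $y_1$ and $y_2$ is $\prec$ both or $\succ$ both. Let $R^-$ and $R^+$ be the sets of common neighbours of $y_1,y_2$ outside $U$ of these two kinds, and let $X$ contain all remaining points. This partition has the required properties. ∎

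## 5. The averaging argument

**Proposition 9.** *Suppose that $|P|=n\ge K_0\sigma$, that $\Gamma(P)$ has minimum degree at least $n/2$, and that $e(P)>G(n)$. Then*
$$e(P)\le\frac{n^2}4+\Big(c_s-\frac14\Big)n+O(\sigma^{3/2}n^{1/2}).$$

*Proof.* Take the partition from Lemma 8. Put $R=R^-\cup R^+$ and $m=\lceil\sqrt{\sigma n}\,\rceil$. Then $|R|=n/2+O(\sigma)$ and $2\sigma\le m\le n/4$.

Adjacency in this proof refers to $\Gamma(P)$. We use the following notation.

- $e[Q]$ is the number of edges spanned by $Q$; thus $e[Q]\le e(Q)$.
- $\alpha(w,Q)$ is the proportion of points of $Q$ adjacent to $w$.
- $\mu(Q,Q')$ is the number of non-adjacent pairs in $Q\times Q'$.

For disjoint sets $A,B,W$, with $A$ and $B$ nonempty, define
$$\Lambda(A,B,W)=\frac{e[A]}{|A|}+\frac{e[B]}{|B|}+\sum_{w\in W}\big(\alpha(w,A)+\alpha(w,B)-1\big).$$

**Step 1: reduction to two layers.** For nonempty $B\in\{R^-,R^+,R\}$ put
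$$\lambda(B)=\Lambda(M,B,X)-\frac{\mu(M,B)}{|B|}.$$
There are no edges between $R^-$ and $R^+$, since $|M|>s$. Hence $\Lambda(M,B,X)=O(\sigma)$ by Lemma 3, and
$$|R|\lambda(R)=|R^-|\lambda(R^-)+|R^+|\lambda(R^+),$$
where terms for empty sets are omitted. Counting edges gives
$$e(P)=|M||R|-\mu(M,R)+e[M]+e[R]+\sum_{w\in X}\big(\alpha(w,M)|M|+\alpha(w,R)|R|\big)+e[X].$$
The quantities $|M|-|R|$, $|X|$ and $e[M]/|M|$ are all $O(\sigma)$. Therefore
$$e(P)=(|M|+|X|)|R|+|R|\lambda(R)+O(\sigma^2)\le n^2/4+|R|\lambda(R)+O(\sigma^2).$$
So it suffices to prove, for each nonempty $B\in\{R^-,R^+\}$, that
$$\lambda(B)\le2c_s-\tfrac12+O(\eta),\qquad\text{where }\eta=\sigma m/|B|.\tag{14}$$
Note that $\sigma^2/m\le\sigma m/n\le\eta$.

The conclusion of Lemma 8 is symmetric under rotation, so assume $B=R^+$. Since $\lambda(B)\le O(\sigma)$ and $c_s\ge1$, inequality (14) is trivial if $|B|<m$ or $\lambda(B)<0$. Assume therefore that $|B|\ge m$ and $\lambda(B)\ge0$. The latter gives
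$$\mu(M,B)=O(\sigma|B|).\tag{15}$$

Let $Y=\{y\in M:u_M(y)>s\}$. Its points have no neighbours in $B$, so $|Y|\le\mu(M,B)/|B|=O(\sigma)$. Put $A=M\setminus Y$ and $W=X\cup Y$. We now have a partition $P=R^-\cup A\cup B\cup W$ with
$$R^-\prec A\prec B,\qquad u(R^-),\,u(A),\,d(B)\le s,\qquad |A|\ge n/4,\qquad |W|=O(\sigma).$$
Moreover,
$$e[M]\le e[A]+|A|\sum_{w\in Y}\alpha(w,A)+|Y|^2,$$
and $\alpha(w,M)\le\alpha(w,A)+O(\sigma/n)$ for $w\in X$. Using $|Y|\le\mu(M,B)/|B|$ once more, we obtain
$$\lambda(B)\le\Lambda(A,B,W)+O(\eta).\tag{16}$$

**Step 2: strips.** Cut $A$ by vertical lines into *strips* $I$ with $m\le|I|<2m$. For a strip $I$, define its *closure* $S$ and its *core* $C$ by
$$S=\{z\in A:z\succeq y\text{ for some }y\in I\},$$
$$C=\{z\in I:z\text{ is lower than every point of }A\text{ to the left of }I\}.$$
Every point of $S\setminus I$ is $\succ$ the lowest point of $I$. Every point of $I\setminus C$ is $\succ$ the lowest point of $A$ to the left of $I$. Hence
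$$|S\setminus I|\le s,\qquad |I\setminus C|\le s,\qquad |C|\ge m/2>s.$$
Each core lies entirely below and to the right of the preceding cores. Also $u_S=u_A$ on $S$.

Choose a strip $I$ at random, with probability $|I|/|A|$. We claim that
$$\frac{e[A]}{|A|}\le\mathbb E\,\frac{e(S)}{|I|}+O(\eta).\tag{17}$$
Every rising edge of $A$, and every edge within a strip, lies in some closure. Any other edge is a falling edge $yz$ with $z$ in a strip $I$ and $y$ to the left of $I$. There are at most $s$ choices of $z\in I\setminus C$. If instead $z\in C$, then every point of $A$ horizontally between $y$ and $I$ is $\succ y$ or lies in $\operatorname{rect}(y,z)$. In that case $y$ is one of the last $2s+1$ points of $A$ before $I$. By Lemma 3, there are thus $O(\sigma^2)$ such edges for each strip. There are at most $|A|/m$ strips, which proves (17).

Say that $w\in W$ *sees* a core $C$ if $w$ has a neighbour in $C$, and either $w\prec C$ or $w\succ C$. Then
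$$\alpha(w,A)\le\Pr(w\text{ sees }C)+O(m/|A|).\tag{18}$$
Indeed, at most $s|A|/m\le m$ points of $A$ lie outside the cores. The horizontal and vertical lines through $w$ split at most two cores. The point $w$ has $O(\sigma)$ falling edges to $A$. Apart from these $O(m)$ points, every neighbour of $w$ in $A$ lies in a core that $w$ sees.

Apply the rotated construction to $B$, independently. This gives a random strip $J$ with closure $T$ and core $D$, for which the analogues of (17) and (18) hold.

If $w$ sees both $C$ and $D$, then $C\prec w\prec D$. For if $w\succ D$, then the rectangle between $w$ and its neighbour in $C$ contains all of $D$, contradicting $|D|>s$. The possibility $w\prec C$ is excluded in the same way.

Let $\xi$ count the points of $W$ that see both $C$ and $D$, and let $\nu$ count those that see neither. By (17), (18) and their analogues,
$$\Lambda(A,B,W)\le\mathbb E\,\Psi+O(\eta),\qquad\text{where }\ \Psi=\frac{e(S)}{|I|}+\frac{e(T)}{|J|}+\xi-\nu.\tag{19}$$

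**Step 3: a bound for each pair of strips.** Put
$$k=s+|W|,\qquad \theta=6k+4\sigma+\big\lceil\sqrt{\mu(I,J)}\,\big\rceil.$$
By (15),
$$\mathbb E\,\mu(I,J)\le\frac{4m^2\mu(A,B)}{|A||B|}=O(\sigma^2),$$
so $\mathbb E\,\theta=O(\sigma)$ by Cauchy–Schwarz. We show that for every pair $I,J$,
$$\Psi\le2c_s-\tfrac12+O(\sigma\theta/m).\tag{20}$$
Taking expectations in (20), and using (16) and (19), will then give (14).

We always have $\Psi=O(\sigma)$, so (20) is trivial if $\theta>m/2$. Assume $\theta\le m/2$, so that $|C|,|D|\ge\theta$. Let $p$ be the largest integer such that at least $\theta$ points of $C$ have $u_A\ge p$. Let $q$ be the largest integer such that at least $\theta$ points of $D$ have $d_B\ge q$. Then $0\le p,q\le s$.

Since $\theta^2>\mu(I,J)$, there are adjacent points $y\in C$ and $z\in D$ with $u_A(y)\ge p$ and $d_B(z)\ge q$. Their rectangle contains at least $p$ points of $A$, $q$ points of $B$, and $\xi$ points of $W$. Hence
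$$j:=s-p-q\ge\xi.$$
Apply Lemma 6 to $S$ and to the rotated copy of $T$. Together with (2) and (3), it gives
$$\begin{aligned}\Psi&\le f_p+f_q+\xi-\nu+O(\sigma\theta/m)\\
&\le f_{p+j}+f_q-\tfrac32j+j-\nu+O(\sigma\theta/m)\\
&\le2c_s-\tfrac12j-\nu+O(\sigma\theta/m).\end{aligned}$$
This proves (20) if $j\ge1$ or $\nu\ge1$. If $C$ is not $(p,\theta)$-rich, or $D$ is not $(q,\theta)$-rich, then Lemma 6 lets us subtract a further $\frac12$, and (20) again follows.

In the remaining case $p+q=s$, both cores are rich, and every point of $W$ sees $C$ or $D$. We show that this cannot occur. Start with
$$A^-=A,\qquad A^+=\varnothing,\qquad B^-=R^-,\qquad B^+=B.$$
Add each $w\in W$ that sees $D$ to $A^-$ or $A^+$, according as $w\prec D$ or $w\succ D$. Add each other $w\in W$ to $B^-$ or $B^+$, according as $w\prec C$ or $w\succ C$. Then $A^-\prec D\prec A^+$ and $B^-\prec C\prec B^+$.

An original point of $A^-$ has $u_{A^-}\le s+|W|=k$. An added point $w\in A^-$ has a neighbour $z\in D$. All points of $A^-$ that are $\succ w$ lie in $\operatorname{rect}(w,z)$, so $u_{A^-}(w)\le s$. Thus $u(A^-)\le k$. In the same way, $d(A^+)$, $u(B^-)$ and $d(B^+)$ are at most $k$.

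Lemma 7 now gives $e(P)\le G(n)$, contrary to hypothesis. This proves (20), and with it the proposition. ∎

## 6. Proof of Theorem 1

By (6), $g(n,s)\ge G(n)$. Suppose that $n\ge\sigma$ and $g(n,s)>G(n)$, and take an extremal set $P$.

As long as the current set, of size $N$ say, has a point of degree at most $(N-1)/2$, delete that point and recompute the graph. Each deletion lowers $e$ by at most $(N-1)/2$. On the other hand,
$$G(N)-G(N-1)\ge\frac{N-1}2,\qquad\frac{N^2-(N-1)^2}4\ge\frac{N-1}2.$$
The first inequality follows by increasing the smaller of $a,b$ in the definition of $G(N-1)$. So the property $e>G$ is preserved, and $e-N^2/4$ never decreases.

The process ends with a nonempty set $P'$, of size $n'\le n$ and minimum degree at least $n'/2$, such that
$$e(P')>G(n'),\qquad g(n,s)-\frac{n^2}4\le e(P')-\frac{n'^2}4.$$
If $n'<K_0\sigma$, then $e(P')=O(\sigma^2)$. Otherwise Proposition 9 applies to $P'$. Since $c_s\ge1$ and $n'\le n$, both cases give
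$$g(n,s)\le\frac{n^2}4+\Big(c_s-\frac14\Big)n+O(\sigma^{3/2}n^{1/2}).\tag{21}$$

Comparing (21) with $g(n,s)>G(n)$ and (4), we find $n=O(\sigma^{3/2}n^{1/2})$, that is, $n=O(\sigma^3)$. Hence $g(n,s)=G(n)$ for all $n\ge K\sigma^3$, provided $K$ is a sufficiently large absolute constant. By (4) and the remark following it, this is the first assertion of Theorem 1.

For arbitrary $n\ge\sigma$, either $g(n,s)=G(n)$ or (21) holds. Together with (4) and (6), this gives the second assertion. ∎
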